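\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[letterpaper, margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\sR}{{\mathcal R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Ricci flow smoothing by comparison with the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Martens produces a Ricci flow with scale-invariant estimates from a complete metric with Ricci curvature bounded below, provided that its local curvature concentration is small relative to its local entropy and volume ratios. We give a short proof of this theorem. The curvature of the flow is bounded by one solution of the linear heat equation, and that solution is estimated entirely on the initial time slice, using Perelman's Harnack inequality. No Sobolev inequality at positive times, $\ep$-regularity theorem, expanding balls estimate or continuity argument for the curvature concentration is needed.
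\end{abstract}

\maketitle

\noindent Mathematics Subject Classification: \textbf{53E20}.

\section{Introduction}

In \cite{Martens}, building on Chan-Chen-Lee \cite{CCL} and Chan-Huang-Lee \cite{CHL}, Martens shows that a complete metric can be smoothed by Ricci flow for a definite time once its curvature concentration, i.e., the $L^{n/2}$ norm of its curvature on unit balls, is small enough. Smallness is measured against the volume ratios and against Wang's local entropy \cite{Wang},
\be\label{entropy}
\bar\nu(\Omega,g,\tau)=\inf\left\{\int_\Omega \left(4s|\nabla\psi|^2-\psi^2\log\psi^2\right)dV_g-\frac n2\log(4\pi s)-n\right\}.
\ee
The infimum is over $s\in(0,\tau]$ and $0\le\psi\in W^{1,2}_0(\Omega)$ with $\int\psi^2=1$. Adding the scalar curvature term $s\sR\psi^2$ to the integrand defines $\nu(\Omega,g,\tau)$. Our aim is to give a simpler proof of Martens' theorem, which we now state.

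\begin{thm}[{\cite[Theorem 1.1]{Martens}}]\label{main}
Given $n\ge4$ and $A,\tau,\mathfrak v_0>0$, one can find $C_0,\sigma,T>0$, depending on these data alone, with the following property. Suppose that $(M^n,g)$ is complete and noncompact, that $\ep\le\sigma$, and that for every $x\in M$:
\begin{enumerate}[(i)]
\item $\Vol_gB_g(x,r)\le\mathfrak v_0r^n$ for all $r\le1$;
\item $\bar\nu(B_g(x,1),g,\tau)\ge-A$;
\item $\|\Rm\|_{L^{n/2}(B_g(x,1),g)}\le\ep$;
\item $\inf_M\Rc_g>-\infty$.
\end{enumerate}
Then $g$ is the initial metric of a complete Ricci flow $g(t)$, $t\in[0,T]$, and on $M\times(0,T]$,
\be\label{mainconc}
\begin{cases}
|\Rm|_{g(t)}(x)\le C_0\ep t^{-1},\\
\inj_{g(t)}(x)\ge C_0^{-1}\sqrt t,\\
\|\Rm\|_{L^{n/2}(B_{g}(x,\frac1{16}),g(t))}\le C_0\ep.
\end{cases}
\ee
\end{thm}

The earlier proofs keep track of the curvature concentration along the flow. In \cite{Martens}, the local entropy is carried to positive times and turned into a Sobolev inequality there. An energy estimate, the $\ep$-regularity theory of \cite{CCL} and an expanding balls lemma then close two nested continuity arguments. Unbounded curvature is handled by a theorem of \cite{CHL} on exhaustion functions whose Hessian is locally bounded in $L^n$. Lee-Lee \cite{LL} later removed (iv) and allowed $n=3$, using an inductive construction of local flows together with local entropy estimates, point-picking and covering. Building on this, Huang-Peng \cite{HP} removed (i) as well.

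We argue differently. Let $w$ solve the heat equation along the flow, with initial value slightly above $|\Rm|^{3/2}$. The maximum principle gives $|\Rm|\le2w^{2/3}$ as long as $tw^{2/3}$ is small. Now $w(x,t)$ is the integral of the initial data against a conjugate heat kernel at time $0$, and Perelman's Harnack inequality is an \emph{elliptic} inequality for this kernel with respect to the \emph{initial} metric. So $w$ can be estimated from the hypotheses alone, before anything is known about the flow. This leads to the following theorem on closed manifolds, from which Theorem \ref{main} follows by approximation.

Throughout, manifolds are connected and $\kappa=\frac n{n-2}$. We call a ball $B(x,r)$ \emph{$\Lambda$-regular} if
\[
\Vol B(x,s)\le\Lambda s^n\quad\text{and}\quad\|\psi\|_{L^{2\kappa}}^2\le\Lambda\int|\nabla\psi|^2
\]
for all $s\le r$ and all Lipschitz $\psi$ with compact support in $B(x,r)$. This property is scale-invariant and passes to smaller concentric balls.

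\begin{thm}\label{closed}
Given $n\ge4$ and $\Lambda\ge1$, there are $C,\delta,T>0$, with $C\delta\le1$, for which the following is true. Suppose that $(N^n,h)$ is closed, that $0<\ep\le\delta$, and that for every $x\in N$:
\begin{enumerate}[(a)]
\item $B_h(x,1)$ is $\Lambda$-regular;
\item $\|\sR\|_{L^{n/2}(B_h(x,1),h)}\le\delta$;
\item $\int_{B_h(x,r)}|\Rm|_h^2\,dV_h\le\ep^2r^{n-4}$ for all $r\le1$.
\end{enumerate}
Put $u=(|\Rm|_h^2+\ep^2)^{1/2}$. Then the Ricci flow $h(t)$ with $h(0)=h$ exists on $[0,T]$, and for all $x\in N$, $t\in(0,T]$ and $r>0$,
\be\label{closedconc}
\begin{cases}
|\Rm|_{h(t)}(x)\le C\min\{\ep t^{-1},\ \sup_{B_h(x,1)}u\},\\
\Vol_{h(t)}B_{h(t)}(x,\sqrt t)\ge C^{-1}t^{n/2},\\
\|\Rm\|_{L^{n/2}(B_h(x,r),h(t))}\le C\|u\|_{L^{n/2}(B_h(x,r+1),h)}.
\end{cases}
\ee
\end{thm}

Some comments on scope and sources are in order.

\begin{itemize}
\item We prove Theorem \ref{main} as it is stated in \cite{Martens}. We do not recover the extensions in \cite{LL,HP}.
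\item Condition (c) follows from small curvature concentration by H\"older's inequality, but it involves only $L^2$ norms. For this reason one integration of Bochner's formula, as in \cite[Section 2]{CHL}, replaces the $L^n$ Hessian theorem. Approximating by conformal changes is an idea from \cite{Topping,Hochard,CHL}. We let the conformal factor level off at a large constant, which makes the approximating manifolds closed.
\item The barrier in Lemma \ref{barrier} is modelled on the supersolutions of Robinson-Sier\.z\c{e}ga \cite{RS} for semilinear heat equations in Euclidean domains. Heat kernels were used to propagate curvature bounds in \cite{BCW}. Playing the Harnack inequality against a functional inequality for the initial metric goes back to the proof of pseudolocality \cite[\S10]{Perelman}. The finite iteration in Lemma \ref{kernel} is that of Brezis-Kato \cite{BK}.
\end{itemize}

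Section \ref{heatsection} lists the classical facts that we use about closed Ricci flows and proves four lemmas. Section \ref{proofs} deduces Theorem \ref{main} from Theorem \ref{closed} and then proves the latter. No result of \cite{CCL,CHL,HP,LL,Martens} is used.

\section{Comparison with the heat equation}\label{heatsection}

In this section $h(t)$ is a Ricci flow on a closed manifold $N^n$, $h=h(0)$, and $\Box=\partial_t-\Delta_{h(t)}$. The letter $C$ denotes constants depending only on $n$ and $\Lambda$. The solution of $\Box w=0$ with initial value $f$ is
\[
P_tf(x)=\int_Nf\rho_{x,t}\,dV_h,
\]
where $\rho_{x,t}$ is the conjugate heat kernel based at $(x,t)$, evaluated at time $0$. It is smooth and positive, and $\int\rho_{x,t}\,dV_h=1$. We recall five facts; see \cite{KL,Ni} for detailed proofs of those due to Perelman.

\begin{enumerate}[(F1)]
\item \cite{Hamilton} The flow exists for as long as its curvature stays bounded. There is $c=c(n)>0$ with $\Box|\Rm|\le c|\Rm|^2$ wherever $\Rm\ne0$.
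\item \cite[Corollary 9.3]{Perelman} If $\rho=\rho_{x,1}=(4\pi)^{-n/2}e^{-f}$, then $2\Delta f-|\nabla f|^2+\sR+f-n\le0$ on $(N,h)$. Equivalently, with $c_n=n+\frac n2\log4\pi$,
\[
-4\Delta_h\sqrt\rho\le(-\sR_h+\log\rho+c_n)\sqrt\rho.
\]
\item \cite[Lemma 8.3, with $K=1/t$ and $r_0=\sqrt t$]{Perelman} Suppose that $|\Rm|_{h(t)}\le1/t$ for all $t>0$. Let $\beta=7n$ and $D=d_{h(t)}(x,\cdot)+\beta\sqrt t$. Then $D$ is nondecreasing in $t$, and $\Box D\ge0$ in the barrier sense where $d_{h(t)}(x,\cdot)>\sqrt t$.
\item \cite[\S4]{Perelman} If $\nu(N,h,2t)\ge-A$ and $|\Rm|_{h(t)}\le1/t$, then every $h(t)$-ball of radius $\sqrt t$ has volume at least $vt^{n/2}$, where $v=v(n,A)>0$.
\item \cite{Cao} The lowest eigenvalue $\lambda(t)$ of $-\Delta_{h(t)}+\sR_{h(t)}$ is nondecreasing.
\end{enumerate}

The first two lemmas are applications of the maximum principle.

\begin{lem}[Barrier]\label{barrier}
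Let $L=9c$, and let $w>0$ be a smooth solution of $\Box w=0$ on $N\times[0,t_0]$. If $w^{2/3}>|\Rm|$ at $t=0$ and $Ltw^{2/3}\le1$ throughout, then $|\Rm|\le2w^{2/3}$ throughout.
\end{lem}

\begin{proof}
Let $U=w^{2/3}+\sqrt{Lt}\,w$. Since $\sqrt{Lt}\le w^{-1/3}$, we have $U\le2w^{2/3}$. By concavity $\Box w^{2/3}\ge0$, so for $t>0$,
\[
\Box U\ge\frac{Lw}{2\sqrt{Lt}}\ge\frac L2w^{4/3}\ge\frac L8U^2>cU^2.
\]
Initially $|\Rm|<U$. At a first point of contact we would have $\Box U\le\Box|\Rm|\le cU^2$ by (F1), which is impossible.
\end{proof}

\begin{lem}[Third Moment]\label{moment}
If $|\Rm|_{h(s)}\le1/s$ for $s\in(0,t]$, then for every $x\in N$,
\[
\int_Nd_h(x,\cdot)^3\rho_{x,t}\,dV_h\le C(n)t^{3/2}.
\]
\end{lem}

\begin{proof}
Rescale so that $t=1$, and let $Z=(D-2\beta)_+$ with $D$ as in (F3). Then $Z$ vanishes near every point at which $d_{h(s)}(x,\cdot)\le\sqrt s$. Hence $\Box Z^3\ge-6Z\ge-6(1+Z^3)$ everywhere in the barrier sense, and $e^{6s}(1+Z^3)$ is a supersolution of the heat equation. Evaluating it at $(x,1)$ gives $\int(d_h(x,\cdot)-2\beta)_+^3\rho_{x,1}\,dV_h\le e^6$.
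\end{proof}

The next lemma concerns only the initial metric.

\begin{lem}[Small Potentials]\label{potential}
There is $\delta_0(n,\Lambda)>0$ such that conditions (a) and (b) of Theorem \ref{closed}, with $\delta\le\delta_0$, imply the following on $(N,h)$.
\begin{enumerate}[(1)]
\item There are points $x_i$ such that the balls $B(x_i,\frac14)$ cover $N$ and each point lies in at most $C$ of the balls $B(x_i,\frac12)$.
\item For every continuous $\rho\ge0$ with $\int\rho=1$ and every Lipschitz $\psi$,
\be\label{form}
\int_N(|\sR|+\log_+\rho)\psi^2\le\frac12\int_N|\nabla\psi|^2+C\int_N\psi^2.
\ee
\end{enumerate}
\end{lem}

\begin{proof}
(1) We first recall why volumes are bounded below (cf.\ \cite{Carron}). Let $\theta(r)=r^{-n}\Vol B(x,r)$ for $r<1$. The Sobolev inequality for $(r-d(x,\cdot))_+$ gives $\theta(r/2)^{1/\kappa}\le2^n\Lambda\theta(r)$. As $\inf\theta>0$, taking infima yields $\inf\theta\ge(2^n\Lambda)^{-n/2}$.

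Now let $\{x_i\}$ be a maximal $\frac14$-separated set. For any $y$, the balls $B(x_i,\frac18)$ with $d(x_i,y)<\frac12$ are disjoint and lie in $B(y,1)$, so there are at most $C$ of them.

(2) The function $W=|\sR|+\delta_0\rho^{2/n}$ has $L^{n/2}$ norm at most $2\delta_0$ on each unit ball. Let $\chi_i=(2-4d(x_i,\cdot))_+$. By (1) and the H\"older and Sobolev inequalities,
\[
\int W\psi^2\le\sum_i\int W(\chi_i\psi)^2\le2\delta_0\Lambda\sum_i\int|\nabla(\chi_i\psi)|^2\le C\delta_0\int(|\nabla\psi|^2+\psi^2).
\]
Fix $\delta_0$ so that $C\delta_0\le\frac12$ here, and use $\log_+\rho\le\delta_0\rho^{2/n}+C(n,\delta_0)$.
\end{proof}

We come to the main estimate. It assumes nothing about the flow beyond its existence.

\begin{lem}[Heat Kernel]\label{kernel}
Assume (a) and (b) with $\delta\le\delta_0$, and suppose that the flow exists on $[0,t]$, where $0<t\le1$. Let $u\ge0$ satisfy $\int_{B_h(y,\sqrt t)}u^2\,dV_h\le Q^2t^{n/2}$ for all $y\in N$. Then for every Borel set $E\subset N$,
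\[
P_t(u^{3/2}\one_E)\le CQ^{3/2}P_t(\one_{E'}),\qquad\text{where }E'=\{d_h(\cdot,E)<\sqrt t\}.
\]
\end{lem}

\begin{proof}
Conditions (a) and (b) also hold for $t^{-1}h$, so we may assume that $t=1$. All computations below take place on $(N,h)$. Fix $x$, and put $\rho=\rho_{x,1}$ and $V=|\sR|+\log_+\rho+c_n$. By (F2), $-4\Delta\sqrt\rho\le V\sqrt\rho$. Hence $\phi=\rho^{m/2}$ satisfies $-\Delta\phi\le V\phi$ whenever $1\le m\le4$. For any Lipschitz $\chi$,
\[
\int|\nabla(\chi\phi)|^2=-\int\chi^2\phi\Delta\phi+\int|\nabla\chi|^2\phi^2\le\int V(\chi\phi)^2+\int|\nabla\chi|^2\phi^2.
\]
By \eqref{form} with $\psi=\chi\phi$, it follows that $\int|\nabla(\chi\phi)|^2\le C\int(\chi^2+|\nabla\chi|^2)\phi^2$. Taking for $\chi$ a radial cutoff and applying the Sobolev inequality, we get
\[
\|\rho\|_{L^{\kappa m}(B(y,r))}\le C(r'-r)^{-2}\|\rho\|_{L^m(B(y,r'))}\qquad\text{for }0<r<r'\le\tfrac12.
\]
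Let $\ell$ be the least integer with $\kappa^\ell\ge4$. Use this inequality for $m=1,\kappa,\dots,\kappa^{\ell-1}$, lowering the radius by $\frac1{4\ell}$ each time. Since $\Vol B(y,\frac14)\le\Lambda$, the result is
\[
\|\rho\|_{L^4(B(y,\frac14))}\le C\int_{B(y,\frac12)}\rho.
\]
By H\"older's inequality,
\[
\int_{B(y,\frac14)}u^{3/2}\rho\le\|u\|_{L^2(B(y,1))}^{3/2}\|\rho\|_{L^4(B(y,\frac14))}\le CQ^{3/2}\int_{B(y,\frac12)}\rho.
\]
Sum this over those points $y=x_i$ of Lemma \ref{potential} for which $B(x_i,\frac14)$ meets $E$. The corresponding balls $B(x_i,\frac12)$ lie in $E'$ and have bounded overlap, which proves the lemma.
\end{proof}

\section{Proof of results}\label{proofs}

\subsection{Proof of Theorem \ref{main}, assuming Theorem \ref{closed}}\hfill

\medskip

We start with the standard passage from entropy to a Sobolev inequality, by the truncation method of \cite{BCLS}. Fix $r_0\in(0,\frac14]$ with $e^A\mathfrak v_0(4r_0)^n\le\tau^{n/2}$. Let $\psi\ge0$ be Lipschitz with compact support in $B_g(x,4r_0)$, and let $v=\Vol\{\psi>0\}$. If $\int\psi^2=1$, then $-\int\psi^2\log\psi^2\le\log v$ by Jensen's inequality. By (i), we may take $s=(e^Av)^{2/n}\le\tau$ in \eqref{entropy}, and (ii) then gives $4s\int|\nabla\psi|^2\ge n\ge4$. Thus, for any normalization of $\psi$,
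\[
\int\psi^2\le\left(e^A\Vol\{\psi>0\}\right)^{2/n}\int|\nabla\psi|^2.
\]
Apply this to $\psi_i=\min\{(\psi-2^i)_+,2^i\}$ for $i\in\mathbb Z$. With $a_i=4^{\kappa i}\Vol\{\psi>2^i\}$ and $S=\sum_ia_i<\infty$, we obtain
\[
a_{i+1}\le4^\kappa(e^Aa_i)^{2/n}\int|\nabla\psi_i|^2,\qquad\text{and so}\qquad S\le4^\kappa(e^AS)^{2/n}\int|\nabla\psi|^2.
\]
Since $\int\psi^{2\kappa}\le4^\kappa S$, every ball $B_g(x,4r_0)$ is $\Lambda_0$-regular for some $\Lambda_0(n,A,\mathfrak v_0)\ge1$. Enlarge $\Lambda_0$ so that Euclidean balls are $\frac12\Lambda_0$-regular.

Set $\tilde g=r_0^{-2}g$, fix $x_0\in M$, and use (iv) to choose $k\ge1$ with $\Rc_{\tilde g}\ge-k$.

\begin{claim}\label{approx}
There is $C_1=C_1(n,\Lambda_0)>0$ with the following property. For each integer $j\ge8$, the ball $B_{\tilde g}(x_0,j)$ is isometric to an open subset of a closed manifold $(N_j,h_j)$ which satisfies (a), (b) and (c) with $\Lambda=4^n\Lambda_0$ and with both $\delta$ and $\ep$ replaced by
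\[
\ep_j=C_1(\ep+\sqrt k/j).
\]
\end{claim}

Grant the claim for the moment. Take $C,\delta,T$ from Theorem \ref{closed} for this $\Lambda$, and let $\sigma=\delta/(2C_1)$. None of these depends on $k$. For large $j$ we have $\ep_j\le\delta$, so the flows $h_j(t)$ exist on $[0,T]$ and satisfy \eqref{closedconc}. In particular $|\Rm|_{h_j(t)}\le1/t$.

On any fixed ball of $(M,\tilde g)$, we have $h_j(0)=\tilde g$ for large $j$, and the first line of \eqref{closedconc} bounds the curvature of $h_j(t)$ uniformly in $j$ and $t\in[0,T]$. By Shi's local estimates in the form \cite[Theorem 14.16]{Chow}, such a curvature bound, together with bounds on the derivatives of the initial curvature, bounds every $|\nabla^m\Rm|$ on the ball of half the radius, up to and including $t=0$. By Arzel\`a-Ascoli, a subsequence converges in $C^\infty_{loc}(M\times[0,T])$ to a Ricci flow $\tilde g(t)$ with
\[
\tilde g(0)=\tilde g,\qquad|\Rm|_{\tilde g(t)}\le CC_1\ep/t\le1/t.
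\]

By (F3), $d_{h_j(t)}\ge d_{h_j}-\beta\sqrt t$. Passing to the limit in the length of any fixed path gives $d_{\tilde g(t)}\ge d_{\tilde g}-\beta\sqrt t$, so $\tilde g(t)$ is complete. The same inequality keeps the balls $B_{h_j(t)}(x,\sqrt t)$ inside a fixed compact subset of $M$, so the volume bound in \eqref{closedconc} holds for $\tilde g(t)$. By Cheeger-Gromov-Taylor \cite[\S4]{CGT}, a complete manifold with $|\Rm|\le r^{-2}$ whose $r$-balls have volume at least $C^{-1}r^n$ has injectivity radius at least $c(n,C)r$. We use this with $r=\sqrt t$.

Finally, take $r=\frac1{16r_0}$ in the last line of \eqref{closedconc}. As $r+1\le r_0^{-1}$, hypotheses (i) and (iii) give in the limit
\[
\|\Rm\|_{L^{n/2}(B_g(x,\frac1{16}),\tilde g(t))}\le C\big\||\Rm|_{\tilde g}+C_1\ep\big\|_{L^{n/2}(B_g(x,1),\tilde g)}\le C\big(1+C_1\mathfrak v_0^{2/n}r_0^{-2}\big)\ep.
\]
Hence $g(t)=r_0^2\,\tilde g(r_0^{-2}t)$ satisfies \eqref{mainconc} on $(0,r_0^2T]$. Only the claim is left.

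\begin{proof}[Proof of Claim \ref{approx}]
A complete manifold with Ricci curvature bounded below has a smooth proper function $\varphi\ge0$ with $|\nabla\varphi|$ and $|\Delta\varphi|$ bounded \cite[Chapter I, Theorem 4.2]{SY}. Composing $\varphi$ with a slowly varying cutoff, we find $\eta\in C_c^\infty(M,[0,1])$ with $\eta=1$ on $B_{\tilde g}(x_0,j)$ and $|\nabla\eta|_{\tilde g},|\Delta_{\tilde g}\eta|\le1/j$.

Choose a compact connected smooth domain whose interior contains the closed $5$-neighbourhood of $\supp\eta$ in $(M,\tilde g)$. Let $N_j$ be its double, and let $\bar g$ be \emph{any} smooth metric on $N_j$ that agrees with $\tilde g$ on one copy of this neighbourhood. Extend $\eta$ by zero from that copy. For a small $b\in(0,1)$, define
\[
f=b+(1-b)\eta,\qquad h_j=f^{-2}\bar g.
\]
Then $h_j=\tilde g$ on $B_{\tilde g}(x_0,j)$.

Given $x\in N_j$, freeze the conformal factor: let $g'=f(x)^{-2}\bar g$ and $B'=B_{g'}(x,4)$. If $b$ is small enough, then for every $x$,
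\be\label{frozen}
B'\text{ is $\Lambda_0$-regular},\qquad\|\Rm\|_{L^{n/2}(B',g')}\le\ep+1/j,\qquad\Rc_{g'}\ge-k\text{ on }B'.
\ee
Indeed, if $x\in\supp\eta$, then $B'$ is a magnified copy of a ball of radius $4f(x)\le4$ in $(M,\tilde g)$, and it inherits all three properties. Otherwise $g'=b^{-2}\bar g$. Since $N_j$ is compact and $\bar g$ does not depend on $b$, the balls of radius $4$ for this metric converge smoothly to a Euclidean ball as $b\to0$, uniformly in $x$.

From now on, unlabelled balls, norms and derivatives refer to $g'$, and $C=C(n,\Lambda_0)$. We have $h_j=F^{-2}g'$, where $F=f/f(x)$ satisfies $F(x)=1$ and $|\nabla F|,|\Delta F|\le1/j$. Thus $|F-1|\le\frac12$ and $\frac14g'\le h_j\le4g'$ on $B'$. It follows that $B_{h_j}(x,r)\subset B(x,2r)$ for $r\le1$, and that $B_{h_j}(x,1)$ is $4^n\Lambda_0$-regular. This is (a).

On $B'$, the formulas for a conformal change give
\[
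|\sR_{h_j}|\le C(|\Rm|+|\nabla F|^2+|\Delta F|),\qquad|\Rm|_{h_j}\le C(|\Rm|+|\nabla F|^2+|\nabla^2F|).
\]
The first inequality and \eqref{frozen} give (b). For (c), H\"older's inequality and \eqref{frozen} give
\[
\int_{B(x,2r)}\left(|\Rm|^2+|\nabla F|^4\right)\le C(\ep+1/j)^2r^{n-4},
\]
so only the Hessian remains. Let $\chi$ be a cutoff equal to $1$ on $B(x,2r)$ and to $0$ outside $B(x,3r)$, with $|\nabla\chi|\le1/r$. Integrating Bochner's formula against $\chi^2$,
\begin{align*}
\int\chi^2|\nabla^2F|^2&=\int\chi^2\big((\Delta F)^2-\Rc(\nabla F,\nabla F)\big)\\
&\quad+2\int\chi\big(\Delta F\langle\nabla F,\nabla\chi\rangle-\nabla^2F(\nabla F,\nabla\chi)\big)\\
&\le\frac12\int\chi^2|\nabla^2F|^2+\frac3{j^2}\int\left(k\chi^2+|\nabla\chi|^2\right).
\end{align*}
Hence $\int_{B(x,2r)}|\nabla^2F|^2\le Ckj^{-2}r^{n-2}$, and (c) follows.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}\hfill

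\medskip

Let $\delta\le\delta_0$. The constants $C$ below do not depend on $\delta$, so we are free to shrink it in terms of them.

\medskip

\emph{Step 1: existence and curvature decay.} By (a) and (c), $\int_{B_h(y,r)}u^2\,dV_h\le2\Lambda\ep^2r^{n-4}$ for $r\le1$. So Lemma \ref{kernel} applies with $Q=\sqrt{2\Lambda}\,\ep/t$ at every time $t\in(0,1]$ up to which the flow exists. With $E=N$, it shows that $w=P_t(u^{3/2})$ satisfies $tw^{2/3}\le C\ep$. For small $\delta$, Lemma \ref{barrier} gives
\be\label{decay}
|\Rm|_{h(t)}\le2w^{2/3}\le C\ep/t\le1/t.
\ee
By (F1), the flow exists on $[0,1]$, and \eqref{decay} holds there.

\medskip

\emph{Step 2: noncollapsing.} Inequality \eqref{form} with $\rho=\psi^2$ bounds the functional defining $\nu(N,h,1)$ from below by $-C$ at $s=1$. The metrics $s^{-1}h$ with $s\le1$ also satisfy (a) and (b), so by scaling $\nu(N,h,1)\ge-C$. Now (F4) gives the second line of \eqref{closedconc} for $t\le\frac12$.

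\medskip

\emph{Step 3: localization.} Fix $x$, and let $E=N\setminus B_h(x,1)$. For $t\le\frac14$, the set $E'$ is disjoint from $B_h(x,\frac12)$, so $P_t(\one_{E'})(x)\le Ct^{3/2}$ by Lemma \ref{moment}. Choose $T\le\frac14$ so that this bound is at most $\frac12$ for $t\le T$. For such $t$ we have $P_t(\one_{B_h(x,1)})(x)\ge\frac12$. By Lemma \ref{kernel}, and because $u\ge\ep$,
\[
P_t(u^{3/2}\one_E)(x)\le C\ep^{3/2}\le2CP_t(u^{3/2}\one_{B_h(x,1)})(x).
\]
Therefore \eqref{decay} improves to
\be\label{local}
|\Rm|_{h(t)}^{3/2}(x)\le CP_t(u^{3/2}\one_{B_h(x,1)})(x).
\ee
In particular $|\Rm|_{h(t)}(x)\le C\sup_{B_h(x,1)}u$, which completes the first line of \eqref{closedconc}.

\medskip

\emph{Step 4: curvature concentration.} Let $q=n/3$. Then $4(q-1)/q\ge1$ because $n\ge4$. By (F5) and \eqref{form}, $\lambda(t)\ge\lambda(0)\ge-C$. So every smooth positive solution of $\Box v=0$ satisfies
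\[
\frac d{dt}\int v^q\,dV_{h(t)}=-\int\left(\frac{4(q-1)}q|\nabla v^{q/2}|^2+\sR v^q\right)dV_{h(t)}\le C\int v^q\,dV_{h(t)}.
\]
By approximation, $\|P_tf\|_{L^q(N,h(t))}\le C\|f\|_{L^q(N,h)}$ for all bounded Borel $f\ge0$ and $t\le T$. Take $f=u^{3/2}\one_{B_h(x,r+1)}$. By \eqref{local}, $|\Rm|_{h(t)}^{3/2}\le CP_tf$ on $B_h(x,r)$, and hence
\[
\int_{B_h(x,r)}|\Rm|_{h(t)}^{n/2}\,dV_{h(t)}\le C\int_N(P_tf)^q\,dV_{h(t)}\le C\int_{B_h(x,r+1)}u^{n/2}\,dV_h.
\]
This is the last line of \eqref{closedconc}. Shrinking $\delta$ once more gives $C\delta\le1$. \qed

\begin{thebibliography}{99}

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, \emph{Sobolev inequalities in disguise}, Indiana Univ. Math. J. \textbf{44} (1995), 1033--1074.

\bibitem{BCW} R. Bamler, E. Cabezas-Rivas and B. Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}, Invent. Math. \textbf{217} (2019), 95--126.

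\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. \textbf{58} (1979), 137--151.

\bibitem{Cao} X. Cao, \emph{First eigenvalues of geometric operators under the Ricci flow}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4075--4078.

\bibitem{Carron} G. Carron, \emph{In\'egalit\'es isop\'erim\'etriques de Faber-Krahn et cons\'equences}, S\'emin. Congr. \textbf{1}, Soc. Math. France, 1996, 205--232.

\bibitem{CCL} P.-Y. Chan, E. Chen and M.-C. Lee, \emph{Small curvature concentration and Ricci flow smoothing}, J. Funct. Anal. \textbf{282} (2022); arXiv:2102.12840.

\bibitem{CHL} P.-Y. Chan, S. Huang and M.-C. Lee, \emph{Manifolds with small curvature concentration}, Ann. PDE \textbf{10} (2024); arXiv:2207.07495.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

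\bibitem{Chow} B. Chow et al., \emph{The Ricci flow: techniques and applications. Part II}, Math. Surveys Monogr. \textbf{144}, Amer. Math. Soc., 2008.

\bibitem{Hamilton} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Hochard} R. Hochard, \emph{Short-time existence of the Ricci flow on complete, non-collapsed 3-manifolds with Ricci curvature bounded from below}, arXiv:1603.08726.

\bibitem{HP} S. Huang and Z. Peng, \emph{Volume upper bounds under a Sobolev inequality and small curvature concentration}, arXiv:2612.45231.

\bibitem{KL} B. Kleiner and J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. \textbf{12} (2008), 2587--2855.

\bibitem{LL} M.-C. Lee and T.-K. Lee, \emph{Local mollification of metrics with small curvature concentration}, arXiv:2510.12673.

\bibitem{Martens} A. Martens, \emph{Removing scalar curvature assumption for Ricci flow smoothing}, arXiv:2408.11115.

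\bibitem{Ni} L. Ni, \emph{A note on Perelman's LYH-type inequality}, Comm. Anal. Geom. \textbf{14} (2006), 883--905.

\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{RS} J. C. Robinson and M. Sier\.z\c{e}ga, \emph{Supersolutions for a class of semilinear heat equations}, Rev. Mat. Complut. \textbf{26} (2013); arXiv:1111.0258.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Lectures on differential geometry}, International Press, 1994.

\bibitem{Topping} P. M. Topping, \emph{Ricci flow compactness via pseudolocality, and flows with incomplete initial metrics}, J. Eur. Math. Soc. \textbf{12} (2010), 1429--1451.

\bibitem{Wang} B. Wang, \emph{The local entropy along Ricci flow. Part A: the no-local-collapsing theorems}, Camb. J. Math. \textbf{6} (2018), 267--346.

\end{thebibliography}

\end{document}
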